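\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\Hp}{\overset{H}{\prec}}
\newcommand{\Hs}{\overset{H}{\sim}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}

\begin{document}

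\title{Metric topologies on Harnack parts of noncommutative balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46L52; 47A20; Secondary: 47A13; 47A56}
\keywords{Harnack part; Hyperbolic distance; Joint operator radius; Fock space; Multi-Toeplitz operator; Outer factorization; \L ojasiewicz inequality.}

\begin{abstract}
We compare the hyperbolic metric $\delta_\rho$ with the operator norm on the Harnack parts of the noncommutative ball $\cC_\rho\subset B(\cH)^n$, $\rho>0$. Popescu proved that $\delta_\rho$ is complete on the parts with joint spectral radius less than $1$, and that it induces the norm topology on the part containing $0$.

We show that $\delta_\rho$ is complete on every part. Given a unital $C^*$-algebra $\cA\subseteq B(\cH)$, we prove that the two topologies agree on all the parts which meet $\cA^n$ if and only if $\cA$ is finite dimensional. The two metrics are then locally Lipschitz equivalent on these parts. In particular, the topologies agree on all the parts of $\cC_\rho$ exactly when $\dim\cH<\infty$.

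For $\rho=1$, they agree on the part of $T$ if and only if $I-\sum T_iT_i^*$ has closed range. For $n=1$, they agree on all the parts near $T$ if and only if the essential operator radius of $T$ is less than $1$. For $n\geq2$ and $\rho\neq1$, they can differ on the part of a tuple of compact operators.
\end{abstract}

\maketitle

\section*{Contents}
{\it
\quad Introduction
\begin{enumerate}
\item[1.] Completeness of the hyperbolic metric on Harnack parts of $\cC_\rho$
\item[2.] Division of multi-Toeplitz operators by outer pencils
\item[3.] Regular Harnack parts and finite dimensional $C^*$-algebras
\item[4.] A factorization for the class $\cC_\rho$ and parts which are not regular
\item[5.] Row contractions $($case $\rho=1)$ and $\rho$-contractions $($case $n=1)$
\end{enumerate}
\quad References
}

\section*{Introduction}

Fix an integer $n\ge1$, a number $\rho\in(0,\infty)$, and a separable Hilbert space $\cH\ne0$. Let $\FF_n^+$ be the free semigroup with generators $g_1,\dots,g_n$ and identity $g_0$. We regard $T=(T_1,\dots,T_n)\in B(\cH)^n$ as a row operator from $\cH^n$ to $\cH$, and put $T_\alpha:=T_{i_1}\cdots T_{i_k}$ for a word $\alpha=g_{i_1}\cdots g_{i_k}$ of length $|\alpha|=k$. The ball $\cC_\rho$ consists of the tuples for which $T_\alpha=\rho P_\cH V_\alpha|_\cH$, $\alpha\neq g_0$, with $V_1,\dots,V_n$ isometries having orthogonal ranges on a larger space. The joint operator radius and the joint spectral radius are
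$$
\omega_\rho(T):=\inf\{t>0:\ t^{-1}T\in\cC_\rho\},\qquad
r(T):=\lim_{k\to\infty}\Big\|\sum_{|\alpha|=k}T_\alpha T_\alpha^*\Big\|^{1/2k}.
$$

In \cite{Po}, Popescu divided $\cC_\rho$ into Harnack parts and equipped each part with a hyperbolic metric $\delta_\rho$; the definitions are recalled in Section 1. This extended work of Foia\c s \cite{Fo} and of Cassier and Suciu \cite{CS} on single operators. Theorem 6.2 of \cite{Po} asserts that $\delta_\rho$ is complete on the parts where $r<1$, and that it gives the norm topology on the part of $0$, which is the open ball $\{\omega_\rho<1\}$. The same two restrictions occur in the case $\rho=1$ treated in \cite{Po1}, and similar ones in the later work on polyballs \cite{Po2}.

All the other parts lie in the sphere $\{\omega_\rho=1\}$. For $n=\rho=1$ they were studied in \cite{AST}, \cite{KSS}, and \cite{BS}. For $n=1$ and general $\rho$, Cassier, Benharrat, and Belmouhoub \cite{CBB} studied the parts of compact operators. Even for matrices these sets are complicated: Benharrat \cite{Be} recently showed that the part of the normalized $5\times5$ truncated shift in $\cC_2$ consists of two circles. To our knowledge, the two topologies have not been compared on such parts. Our aim is to make this comparison without having to describe the parts.

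Call a part {\it regular} if its $\delta_\rho$-topology is the norm topology. Call it {\it Lipschitz} if each of its points has a norm neighborhood, relative to the part, on which $\delta_\rho(A,A')$ and $\|A-A'\|$ are bounded by constant multiples of each other.

In Section 1, we observe that $\delta_\rho$ is complete on every part. In Section 2, we prove a division theorem for multi-Toeplitz operators on the full Fock space. It is used in Section 3 to obtain the main result of the paper, valid for all $n$ and $\rho$, with no spectral hypothesis. {\it For a unital $C^*$-algebra $\cA\subseteq B(\cH)$,}
$$
\text{\it all the parts meeting $\cA^n$ are regular}\quad\Longleftrightarrow\quad\dim\cA<\infty,
$$
{\it and in that case they are all Lipschitz.} The choice $\cA=\CC I$ already covers the open ball. The choice $\cA=B(\cH)$ shows that every part of $\cC_\rho$ is regular if and only if $\dim\cH<\infty$.

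Suppose that $\dim\cH=\infty$. Let $\pi$ be the quotient map onto the Calkin algebra, represented faithfully and unitally on a Hilbert space, and put $\omega_\rho^e(T):=\omega_\rho(\pi(T))$. In Section 4, we show that each $T\in\cC_\rho$ with $\omega^e_\rho(T)=1$ has arbitrarily small compact perturbations whose parts are not regular. For $n\ge2$ and $\rho\ne1$, we also construct a compact tuple whose part is not regular.

In Section 5, we determine all the regular parts when $\rho=1$. When $n=1$, we prove that $\omega_\rho^e(T)<1$ makes the part of $T$ Lipschitz. Thus, for $n=1$ or $\rho=1$, the interior in $\cC_\rho$ of the union of the regular parts is precisely $\{\omega_\rho^e<1\}$.

Several ideas come from earlier work. The completeness argument is the standard one for metrics defined by an order (Thompson \cite{Th}; see \cite{SV} for Harnack parts). Lemmas \ref{disc} and \ref{row} extend facts about single contractions due to Khatskevich, Shmul'yan, and Shul'man \cite{KSS}. The division theorem is related in spirit to the result of Jury, Martin, and Shamovich \cite{JMS} that rational elements of the Fock space are analytic in a larger ball. The factorization in Section 4 is modeled on those of Ando \cite{An} and Durszt \cite{Du}, and is proved with a storage function in the sense of Willems \cite{Wi}.

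For $\rho\neq1$ and $\dim\cH=\infty$, we do not obtain a criterion that decides the regularity of each individual part. The remark at the end of the paper shows one obstacle to finding it.

\section{Completeness of the hyperbolic metric on Harnack parts of $\cC_\rho$}

In this section, we express Harnack domination by quadratic forms, prove completeness, and establish two lemmas for later use.

For a Hilbert space $\cE$, let $F^2(\cE):=\cE\otimes\ell^2(\FF_n^+)$. Its elements are families $h=(h_\alpha)$, and $\cP(\cE)$ denotes the finitely supported ones. Let $E_k$ be the projection onto the words of length $k$, and identify $\cE$ with $\ran E_0$. The creation operators are $S_ie_\alpha:=e_{g_i\alpha}$ and $R_ie_\alpha:=e_{\alpha g_i}$, and we also write $S_i$ for $I\otimes S_i$. For vectors $x,y$, we denote by $xy^*$ the operator $\langle\cdot,y\rangle x$. The letter $C$ denotes constants that may change from line to line.

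A boldface letter stands for the adjoint of the reconstruction operator of a tuple:
$$
\bT:=\sum_{i=1}^nT_i\otimes R_i^*,\qquad(\bT h)_\alpha=\sum_{i=1}^nT_ih_{\alpha g_i}.
$$
It has norm $\|T\|$ and spectral radius $r(T)$. Since $\bT$ lowers the length of words, $I-\bT$ is a bijection of $\cP(\cH)$. Define a Hermitian form on $\cP(\cH)$ by
\begin{equation}\label{q}
q_T(h,h'):=\langle(I-\bT)^{-1}h,h'\rangle+\langle h,(I-\bT)^{-1}h'\rangle+(\rho-2)\langle h,h'\rangle,
\end{equation}
and set $q_T(h):=q_T(h,h)$. This is $\rho$ times the form of the multi-Toeplitz kernel $K_{\rho,T}$ of \cite{Po}. In particular, $q_T(S_ih,S_jh')=\delta_{ij}q_T(h,h')$. We use the following results of \cite[Theorems 1.1, 2.2, 2.5, 3.2]{Po}, which hold on any Hilbert space.
\begin{enumerate}
\item[(P1)] $T\in\cC_\rho$ if and only if $q_T\ge0$. For $A,B\in\cC_\rho$, the Harnack domination $A\Hp B$ holds with constant $c$ if and only if $q_A\le c^2q_B$.
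\item[(P2)] For $T\in\cC_\rho$, we have $T\Hp0$ if and only if $r(T)<1$.
\item[(P3)] For $T\in\cC_\rho$, we have $T\Hs0$ if and only if $\omega_\rho(T)<1$. These tuples form a norm open subset of $B(\cH)^n$.
\end{enumerate}
Here $A\Hs B$ means that each tuple dominates the other, and the Harnack parts are the equivalence classes. The distance $\delta_\rho(A,B)$ is the least $t\ge0$ such that
\begin{equation}\label{delta}
e^{-2t}q_B\le q_A\le e^{2t}q_B.
\end{equation}
On words of bounded length, these are inequalities between finite operator matrices whose entries are polynomials in the tuples or their adjoints. Hence they are preserved by norm limits, by unital $*$-homomorphisms, and by restriction to common invariant subspaces.

Let $J:F^2(\cH^n)\to F^2(\cH)$ be the isometry given by $(Jy)_{g_0}:=0$ and $(Jy)_{\alpha g_i}:=(y_\alpha)_i$. The operator
$$
\Lambda_T:=(I-\bT)J=J-T\otimes I
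$$
intertwines the left creation operators. By \eqref{q},
\begin{equation}\label{Q}
q_T(\Lambda_Ty)=\langle Q_Ty,y\rangle,\qquad Q_T:=\Lambda_T^*J+J^*\Lambda_T+(\rho-2)\Lambda_T^*\Lambda_T,
\end{equation}
for $y\in\cP(\cH^n)$. We also have
\begin{equation}\label{one}
q_T(x+Jy)=\rho\|x\|^2+\rho\|y\|^2+2\Re\langle Ty,x\rangle,\qquad x\in\cH,\ y\in\cH^n.
\end{equation}

\begin{theorem}\label{complete}
The metric $\delta_\rho$ is complete on every Harnack part $\Delta$ of $\cC_\rho$, and
\begin{equation}\label{tanh}
\|A-B\|\le2\rho\tanh\delta_\rho(A,B),\qquad A,B\in\Delta.
\end{equation}
\end{theorem}

\begin{proof}
Let $c:=e^{\delta_\rho(A,B)}$. By \eqref{delta} and \eqref{one}, both $c^2B-A$ and $c^2A-B$ have norm at most $\rho(c^2-1)$. Their difference is $(c^2+1)(B-A)$, and \eqref{tanh} follows.

Consequently, a $\delta_\rho$-Cauchy sequence $\{A^{(k)}\}\subset\Delta$ has a norm limit $A$, which is in $\cC_\rho$ by (P1). Given $\epsilon>0$, we have $e^{-2\epsilon}q_{A^{(k)}}\le q_{A^{(j)}}\le e^{2\epsilon}q_{A^{(k)}}$ for all large $j,k$. Letting $j\to\infty$, we get $A\in\Delta$ and $\delta_\rho(A,A^{(k)})\le\epsilon$ for all large $k$.
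\end{proof}

In view of \eqref{tanh}, a part $\Delta$ is Lipschitz provided that each $B\in\Delta$ has a norm neighborhood $\cU$ in $\Delta$ such that
\begin{equation}\label{goal}
|q_A(h)-q_{A'}(h)|\le C\|A-A'\|\,q_B(h),\qquad A,A'\in\cU,\ h\in\cP(\cH).
\end{equation}
Indeed, taking $A'=B$ and shrinking $\cU$, we get $q_B\le2q_A$ on $\cU$. Then $q_{A'}\le(1+2C\|A-A'\|)q_A$ and, by symmetry, $\delta_\rho(A,A')\le C\|A-A'\|$.

\begin{lemma}\label{disc}
Suppose that $A(\lambda)=X+\lambda Y$ is in $\cC_\rho$ for $|\lambda|\le1$. Then the tuples $A(\lambda)$, $|\lambda|<1$, lie in one Harnack part, and $\delta_\rho(A(\lambda),A(0))\le\tanh^{-1}|\lambda|$. If $A(1)$ is not in this part, then $\delta_\rho(A(t),A(0))\to\infty$ as $t\uparrow1$.
\end{lemma}

\begin{proof}
For each $h$, the function $\lambda\mapsto q_{A(\lambda)}(h)$ is the real part of a polynomial and is nonnegative on the unit disc. The classical Harnack inequality gives the first assertion. If $\delta_\rho(A(t),A(0))$ is bounded along a sequence $t\uparrow1$, we can pass to the limit in \eqref{delta} and obtain $A(1)\Hs A(0)$.
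\end{proof}

The lemma gives a test that will be used three times.
\begin{enumerate}
\item[$(*)$] {\it The part of $T$ is not regular if, for each $\epsilon>0$, there are such a disc and a point $b\in[0,1)$ for which $A(b)=T$, $\|A(1)-T\|<\epsilon$, and $A(1)$ is not Harnack equivalent to $T$.}
\end{enumerate}

\begin{lemma}\label{row}
If $A,B\in\cC_\rho$ and $B\Hp A$, then the series
$$
\sum_{\alpha\in\FF_n^+}B_\alpha(A-B)(A-B)^*B_\alpha^*
$$
has bounded partial sums.
\end{lemma}

\begin{proof}
Let $y\in\cP(\cH^n)$ with $y_{g_0}=0$, and put $h:=\Lambda_Ay$. Since $h_{g_0}=0$, for $x\in\cH$ we have
$$
q_B(h,x)=\Big\langle\sum_\alpha B_\alpha h_\alpha,x\Big\rangle=\Big\langle\sum_\alpha B_\alpha(B-A)y_\alpha,x\Big\rangle.
$$
The Schwarz inequality and \eqref{Q} give
$$
\Big\|\sum_\alpha B_\alpha(B-A)y_\alpha\Big\|^2\le\rho\,q_B(h)\le\rho c^2\|Q_A\|\|y\|^2,
$$
where $c$ is the constant of domination. Thus the row with entries $B_\alpha(B-A)$, $\alpha\ne g_0$, is bounded.
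\end{proof}

\section{Division of multi-Toeplitz operators by outer pencils}

Harnack equivalence says that $q_A-q_{A'}$ is bounded by {\it some} multiple of $q_B$, whereas \eqref{goal} asks for a small multiple. The purpose of this section is to pass from the first kind of statement to the second.

A bounded operator $X:F^2(\cE)\to F^2(\cD)$ is {\it multi-Toeplitz} if $S_i^*XS_j=\delta_{ij}X$ for all $i,j$. For $\theta\in(0,1)$, put
$$
|X|_\theta:=\sup_{k\ge0}\theta^{-k}\max\{\|E_kXE_0\|,\|E_0XE_k\|\}\in[0,\infty].
$$
The diagonal $\sum_jE_{j+k}XE_j$ is a direct sum of copies of $E_kXE_0$, and the same holds for $X^*$. Therefore
\begin{equation}\label{norm}
\|X\|\le\frac2{1-\theta}\,|X|_\theta.
\end{equation}

A {\it pencil} is an operator $G=M\otimes I+\sum_iN_i\otimes R_i$ from $F^2(\cE)$ to $F^2(\cD)$. It is {\it outer} if its range is dense; in that case $M$ has dense range, since $E_0G=ME_0$. We say that $G$ has {\it finite type} if it is a direct sum of copies of finitely many pencils with finite dimensional coefficient spaces.

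We need the \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR}. It states that if $f,g$ are continuous semialgebraic functions on a compact semialgebraic set, and $g$ vanishes wherever $f$ does, then $|g|^N\le C|f|$ for some positive integer $N$ and some $C$.

\begin{lemma}\label{holder}
If $G$ is an outer pencil of finite type, then there are $C>0$ and $\gamma\in(0,1)$ such that
$$
\|E_0\psi\|\le C\|G^*\psi\|^\gamma\|\psi\|^{1-\gamma},\qquad\psi\in F^2(\cD).
$$
\end{lemma}

\begin{proof}
Since $G$ is bounded, such an estimate implies one with any smaller exponent. By H\"older's inequality, an estimate with fixed $C$ and $\gamma$ passes to direct sums. Hence we may assume that $\cD$ and $\cE$ are finite dimensional.

Let $L:=[M^*\ N_1^*\ \cdots\ N_n^*]$. Consider the pairs $(\Sigma,x)$, with $\Sigma=[\Sigma_{ij}]_{i,j=0}^n\in B(\cD^{n+1})$ and $x\in\cD$, which satisfy
\begin{equation}\label{set}
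\Sigma\ge0,\qquad\tr\Sigma_{00}\le1,\qquad\Sigma_{00}=xx^*+\sum_{i=1}^n\Sigma_{ii}.
\end{equation}
They form a compact semialgebraic set. We claim that, on this set, $\tr L\Sigma L^*=0$ implies $x=0$.

Write $\Sigma_{ij}=Y_iY_j^*$ with $Y_i:\CC^m\to\cD$. The hypothesis says that $M^*Y_0+\sum_iN_i^*Y_i=0$. By the last relation in \eqref{set}, there is a row contraction $[K_1\ \cdots\ K_n\ v]$, with $K_i\in M_m$ and $v\in\CC^m$, such that $Y_i=Y_0K_i$ and $x=Y_0v$. Define $v_{g_0}:=v$ and $v_{\alpha g_i}:=K_iv_\alpha$. If $\phi(X):=\sum_iK_iXK_i^*$, then $vv^*\le I-\phi(I)$, so that
$$
\sum_\alpha v_\alpha v_\alpha^*=\sum_{k\ge0}\phi^k(vv^*)\le I.
$$
Taking traces, we see that $\psi_\alpha:=Y_0v_\alpha$ defines an element of $F^2(\cD)$. Since $\psi_{\alpha g_i}=Y_iv_\alpha$, we have
$$
(G^*\psi)_\alpha=M^*\psi_\alpha+\sum_iN_i^*\psi_{\alpha g_i}=0.
$$
As $G$ is outer, $\psi=0$. In particular $x=\psi_{g_0}=0$, which proves the claim.

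The \L ojasiewicz inequality now gives $\|x\|^{2N}\le C\tr L\Sigma L^*$ on the set \eqref{set}, and we may take $N\ge2$. Given any unit vector $\psi\in F^2(\cD)$, put
$$
\xi_\alpha:=(\psi_\alpha,\psi_{\alpha g_1},\dots,\psi_{\alpha g_n}),\qquad\Sigma:=\sum_\alpha\xi_\alpha\xi_\alpha^*,\qquad x:=\psi_{g_0}.
$$
Then \eqref{set} holds and $\tr L\Sigma L^*=\|G^*\psi\|^2$. The lemma follows with $\gamma=1/N$.
\end{proof}

\begin{lemma}\label{rec}
Let $F_1,\dots,F_n$ belong to a finite dimensional $C^*$-subalgebra of $B(\cD)$, let $\Phi(X):=\sum_iF_iXF_i^*$, and let $\theta\in(0,1)$. There are $C>0$ and $\theta_1\in[\theta,1)$ with the following property. If $X_k\to0$ in the weak operator topology and
$$
\|X_0\|\le b,\qquad\|X_{k+1}-\Phi(X_k)\|\le b\theta^k,\quad k\ge0,
$$
then $\|X_k\|\le Cb\theta_1^k$ for all $k$.
\end{lemma}

\begin{proof}
The left and right multiplications by elements of the $C^*$-algebra generate a finite dimensional algebra, so $\Phi$ is annihilated by a nonzero polynomial. Let $P$ be the Riesz projection of $\Phi$ for the spectrum in the open unit disc, and let $P':=I-P$. Then $\|\Phi^kP\|$ decays exponentially, $\Phi$ is invertible on $\ran P'$, and $\|\Phi^{-k}P'\|$ grows at most polynomially. Setting $\epsilon_k:=X_{k+1}-\Phi(X_k)$, we see that
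$$
X_k':=\Phi^kPX_0+\sum_{j<k}\Phi^{k-1-j}P\epsilon_j-\sum_{j\ge k}\Phi^{k-1-j}P'\epsilon_j
$$
satisfies the required estimate, and that $X_{k+1}'-\Phi(X_k')=\epsilon_k$. Hence $X_k-X'_k=\Phi^k(X)$, where $X:=X_0-X_0'\in\ran P'$, and $\Phi^k(X)\to0$ weakly. The span of this orbit is finite dimensional, and the powers of $\Phi$ tend to $0$ on it. But $\Phi$ has no eigenvalue of modulus less than $1$ there. Thus $X=0$.
\end{proof}

We are ready to prove the division theorem.

\begin{theorem}\label{division}
Let $G:F^2(\cE)\to F^2(\cD)$ be an outer pencil of finite type, and let $\theta\in(0,1)$. There are $C>0$ and $\theta'\in(0,1)$, depending only on $G$ and $\theta$, such that the following statements hold:
\begin{enumerate}
\item[(i)] if $\psi\in F^2(\cD)$ and $\|E_kG^*\psi\|\le\theta^k$ for all $k\ge0$, then $\sum_{j\ge k}\|E_j\psi\|^2\le C\theta^{2k}$ for all $k\ge0$;
\item[(ii)] $|X|_{\theta'}\le C|G^*X|_\theta$ for each multi-Toeplitz operator $X$ with values in $F^2(\cD)$;
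\item[(iii)] $\|Z\|\le C|G^*ZG|_\theta$ for each multi-Toeplitz operator $Z$ on $F^2(\cD)$.
\end{enumerate}
\end{theorem}

\begin{proof}
To prove (i), put $\tau_k:=\sum_{j\ge k}\|E_j\psi\|^2=\sum_{|\alpha|=k}\|S_\alpha^*\psi\|^2$. Apply Lemma \ref{holder} to each $S_\alpha^*\psi$ with $|\alpha|=k$. Since $G^*S_\alpha^*=S_\alpha^*G^*$, H\"older's inequality gives
$$
\tau_k-\tau_{k+1}\le C\Big(\sum_{j\ge k}\|E_jG^*\psi\|^2\Big)^\gamma\tau_k^{1-\gamma}\le C\theta^{2k\gamma}\tau_k^{1-\gamma}.
$$
As $\tau_{k+1}\le\tau_k$, this implies $\tau_k^\gamma-\tau_{k+1}^\gamma\le C\theta^{2k\gamma}$. Summing from $k$ to infinity and using $\tau_j\to0$, we obtain (i).

To prove (ii), assume that $|G^*X|_\theta\le1$. Applying (i) to $\psi=Xx$, for unit vectors $x\in\ran E_0$, we get $\|E_kXE_0\|\le C\theta^k$. It remains to estimate $E_0XE_k$.

Let $W_\alpha$ and $U_\alpha$ be the $(\alpha,g_0)$ entries of $X^*$ and $X^*G$, respectively. Since $X^*$ is multi-Toeplitz, $U_{g_i\alpha}=W_{g_i\alpha}M+W_\alpha N_i$. Choose a right inverse $M'$ of $M$ summand by summand, making the same choice on equal summands. Then $M'$ is bounded, the operators $F_i:=-N_iM'$ lie in a finite dimensional $C^*$-algebra, and
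\begin{equation}\label{W}
W_{g_i\alpha}=W_\alpha F_i+U_{g_i\alpha}M'.
\end{equation}
Put $X_k:=\sum_{|\alpha|=k}W_\alpha^*W_\alpha$, so that $\|X_k\|=\|E_0XE_k\|^2$. Because $\sum_kX_k\le\|X\|^2I$, we have $X_k\to0$ weakly, and $m:=\sup_k\|X_k\|^{1/2}$ is finite. The column $[U_\beta]_{|\beta|=k+1}$ has norm at most $\theta^{k+1}$. Hence \eqref{W} yields
$$
\Big\|X_{k+1}-\sum_iF_i^*X_kF_i\Big\|\le C(1+m)\theta^k.
$$
We already know that $\|X_0\|\le C$. By Lemma \ref{rec}, $\|X_k\|\le C(1+m)\theta_1^k$. In particular $m^2\le C(1+m)$, so $m$ is bounded independently of $X$. This proves (ii) with $\theta'=\theta_1^{1/2}$.

Finally, (ii) applied to $ZG$ gives $|G^*Z^*|_{\theta'}=|ZG|_{\theta'}\le C|G^*ZG|_\theta$. Apply (ii) again, to $Z^*$ and with $\theta'$ in place of $\theta$, and use \eqref{norm} to obtain (iii).
\end{proof}

\section{Regular Harnack parts and finite dimensional $C^*$-algebras}

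This section contains the main theorem. Note that only one element of the part is required to lie in $\cA^n$, and that its joint spectral radius may be $1$.

\begin{theorem}\label{main}
Let $\cA\subseteq B(\cH)$ be a $C^*$-algebra containing $I$. For any $n\ge1$ and $\rho>0$, the following statements are equivalent:
\begin{enumerate}
\item[(i)] $\cA$ is finite dimensional;
\item[(ii)] every Harnack part of $\cC_\rho$ which meets $\cA^n$ is Lipschitz;
\item[(iii)] every Harnack part of $\cC_\rho$ which meets $\cA^n$ is regular.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i), and let $\Delta$ be the part of $T\in\cC_\rho\cap\cA^n$. The tuple $T$ is a direct sum of copies of finitely many tuples of matrices. We fix $B\in\Delta$ and prove \eqref{goal} in four steps.

{\it Step 1. A common invariant subspace.} Let $\Phi(X):=\sum_iT_iXT_i^*$ and
$$
\cS:=\{x\in\cH:\ \Phi^k(xx^*)\to0\text{ weakly}\}.
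$$
The inequalities $(x+y)(x+y)^*\le2xx^*+2yy^*$ and $T_ixx^*T_i^*\le\Phi(xx^*)$ show that $\cS$ is a linear manifold invariant under each $T_i$. By Lemma \ref{rec}, $\|\Phi^k(P)\|\le C\theta_1^k$ for all finite rank projections $P$ with range in $\cS$, where $C$ and $\theta_1<1$ do not depend on $P$. Taking a strong limit, we get the same bound for the projection onto $\overline\cS$. Thus $\cS$ is closed and $r(T|_\cS)<1$.

Let $A\in\Delta$. Since $T\Hp A$, Lemma \ref{row} shows that $\Phi^k((A-T)(A-T)^*)\to0$ weakly. Hence $\ran(A-T)\subseteq\cS$, and $\cS$ is invariant under each $A_i$. By (P2), we have $A|_\cS\Hp T|_\cS\Hp0$ and, therefore, $r(A|_\cS)<1$.

{\it Step 2. The difference of two forms.} Write $\Lambda:=\Lambda_T$. For $A\in\Delta$, we have $\Lambda=(I-\bA)J+(A-T)\otimes I$. Hence, on $\cP(\cH^n)$,
$$
(I-\bA)^{-1}\Lambda=J+\Gamma_A,\qquad\Gamma_A:=\sum_{k\ge0}\bA^k\big((A-T)\otimes I\big).
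$$
Only the restriction of $\bA$ to $F^2(\cS)$ enters this series, so it converges in norm.

Choose $\theta$ with $r(B|_\cS)<\theta<1$. For $A$ in a small norm neighborhood $\cU$ of $B$ in $\Delta$, the spectrum of $\bA|_{F^2(\cS)}$ lies inside the circle $|z|=\theta$, and on this circle its resolvent is uniformly bounded and Lipschitz in $A$. Let $A,A'\in\cU$, and put
$$
\eta:=\|A-A'\|,\qquad\Gamma:=\Gamma_A-\Gamma_{A'},\qquad q:=q_A-q_{A'}.
$$
From now on, the constants $C$ are independent of $A$ and $A'$. By the Cauchy formula, the $k$th term of $\Gamma$ has norm at most $C\eta\theta^k$. This term lowers the length of words by $k$, while the two terms of $\Lambda^*$ lower it by $1$ and $0$. Consequently,
\begin{equation}\label{decay}
|\Lambda^*\Gamma+\Gamma^*\Lambda|_\theta\le C\eta,\qquad\|E_k\Gamma^*x\|\le C\eta\theta^k\|x\|,\quad x\in\cH.
\end{equation}
For $y\in\cP(\cH^n)$ and $x\in\cH$, relation \eqref{q} gives
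\begin{equation}\label{blocks}
q(\Lambda y)=\langle(\Lambda^*\Gamma+\Gamma^*\Lambda)y,y\rangle,\qquad q(\Lambda y,x)=\langle\Gamma y,x\rangle,\qquad q(x)=0.
\end{equation}

{\it Step 3. An outer pencil.} Let $\cK$ be the Hilbert space obtained from $(\cP(\cH),q_T)$ by dividing out the null vectors and completing, and let $[h]$ be the class of $h$. The operators $V_i[h]:=[S_ih]$ are isometries with orthogonal ranges. By \eqref{Q}, the map $y\mapsto[\Lambda y]$ extends to a bounded operator $G:F^2(\cH^n)\to\cK$ with $G^*G=Q_T$ and $GS_i=V_iG$. Put
$$
\cN:=\overline{\ran G},\qquad\cD:=\cN\ominus\bigoplus_{i=1}^nV_i\cN.
$$

We argue as in the noncommutative Fej\'er--Riesz theorem \cite{Po3}. Since $Q_T$ changes the length of words by at most $1$, we have $\ran GE_k\perp V_\beta\cN$ whenever $|\beta|\ge k+2$. Hence $\bigcap_m\bigoplus_{|\beta|=m}V_\beta\cN=0$, and so $\cN=\bigoplus_\alpha V_\alpha\cD$. We identify $\cN$ with $F^2(\cD)$, so that $V_i|_\cN=S_i$. The case $k=0$ shows that $G$ maps $\cH^n$ into $\ran(E_0+E_1)$. Thus $G:F^2(\cH^n)\to F^2(\cD)$ is an outer pencil.

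This construction respects direct sums of tuples. For a summand of $T$ consisting of matrices, the space $\cD=\overline{\ran M}$ is finite dimensional. Therefore $G$ has finite type.

Moreover, $\cP(\cH)=(I-\bT)\cP(\cH)=\cH+\Lambda\cP(\cH^n)$. For a matrix summand, $[\cH]+\cN$ is thus dense in $\cK$, and it is closed because $[\cH]$ is finite dimensional. Apply the open mapping theorem to each of the finitely many distinct summands, and take the direct sum. We conclude that each $\xi\in\cK$ can be written as
\begin{equation}\label{split}
\xi=[x]+\nu,\qquad x\in\cH,\quad\nu\in\cN,\quad\|x\|^2+\|\nu\|^2\le C\|\xi\|^2.
\end{equation}

{\it Step 4. Division.} Since $A$ and $A'$ are dominated by $T$, there is a bounded self-adjoint operator $Z$ on $\cK$ with $q(h,h')=\langle Z[h],[h']\rangle$. It satisfies $V_i^*ZV_j=\delta_{ij}Z$, so $Z_0:=P_\cN Z|_\cN$ is multi-Toeplitz. The relations \eqref{blocks} become
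$$
G^*Z_0G=\Lambda^*\Gamma+\Gamma^*\Lambda,\qquad G^*P_\cN Z[x]=\Gamma^*x,\qquad\langle Z[x],[x]\rangle=0.
$$
By \eqref{decay} and parts (iii) and (i) of Theorem \ref{division},
$$
\|Z_0\|\le C\eta,\qquad\|P_\cN Z[x]\|\le C\eta\|x\|.
$$
Now \eqref{split} gives $|\langle Z\xi,\xi\rangle|\le C\eta\|\xi\|^2$ for all $\xi\in\cK$, that is, $|q(h)|\le C\eta\,q_T(h)$. Since $T\Hp B$, we obtain \eqref{goal}. This proves that (i) implies (ii).

Clearly (ii) implies (iii). Finally, suppose that $\cA$ is infinite dimensional. Then it contains a self-adjoint element $X$ whose spectrum has an accumulation point $t_0$. The operator $D:=(I+|X-t_0I|)^{-1}\in\cA$ is a positive contraction whose spectrum accumulates at $1$.

Let $\tau:=1/\omega_\rho(1,0,\dots,0)$. Positivity of a matrix over a commutative $C^*$-algebra can be tested on characters, so (P1) gives $\omega_\rho(\tau N,0,\dots,0)=\|N\|$ for every normal operator $N$. Put $T:=(\tau D,0,\dots,0)$. For $t<1$ close to $1$, let $P$ be the spectral projection of $D$ for $[0,t]$, let $b:=\|DP\|$, and define
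$$
A(\lambda):=\big(\tau D(I-P)+\lambda b^{-1}\tau DP,\,0,\dots,0\big)\in\cC_\rho,\qquad|\lambda|\le1.
$$
Then $A(b)=T$, and $\|A(1)-T\|=\tau(1-b)\to0$ as $t\uparrow1$. The restrictions of $A(1)$ and $T$ to $\ran P$ have operator radii $1$ and $b<1$. By (P3), they are not Harnack equivalent, so neither are $A(1)$ and $T$. By $(*)$, the part of $T$ is not regular.
\end{proof}

\begin{corollary}\label{finite}
All the Harnack parts of $\cC_\rho$ are regular if and only if $\dim\cH<\infty$. In that case, they are all Lipschitz, and their closed $\delta_\rho$-balls are compact. For arbitrary $\cH$, each part containing a tuple of finite rank operators is Lipschitz.
\end{corollary}

\begin{proof}
Take $\cA=B(\cH)$ in Theorem \ref{main}. A closed $\delta_\rho$-ball is bounded in norm, and norm closed by \eqref{delta}, so it is compact when $\dim\cH<\infty$. For the last assertion, note that the identity and finitely many finite rank operators generate a finite dimensional $C^*$-algebra.
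\end{proof}

By \cite[Theorem 5.3]{Po}, the Carath\'eodory metric $d_K$ of that paper induces the norm topology on $\{r<1\}$. Thus all three topologies considered in \cite{Po} agree on each regular part on which $d_K$ is defined.

\section{A factorization for the class $\cC_\rho$ and parts which are not regular}

In this section, we construct discs in $\cC_\rho$ by means of a factorization, and use them to produce two further families of parts which are not regular.

For two vectors $x,u$ in a Hilbert space, put
\begin{equation}\label{w}
\begin{split}
w(x,u)&:=\rho\|x\|^2-2(\rho-1)\Re\langle u,x\rangle+(\rho-2)\|u\|^2\\
&=\rho\Big\|x-\frac{\rho-1}\rho u\Big\|^2-\frac1\rho\|u\|^2.
\end{split}
\end{equation}
By \eqref{q}, for any tuple $T$ and any $s\in\cP(\cH)$,
\begin{equation}\label{sum}
\widetilde q_T(s):=q_T((I-\bT)s)=\sum_\alpha w\Big(s_\alpha,\sum_iT_is_{\alpha g_i}\Big).
\end{equation}

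\begin{proposition}\label{factor}
A tuple $T$ is in $\cC_\rho$ if and only if there is a positive operator $\Pi\in B(\cH)$ such that
\begin{equation}\label{storage}
w(x,Ty)\ge\langle\Pi x,x\rangle-\sum_{i=1}^n\langle\Pi y_i,y_i\rangle,\qquad x\in\cH,\ y\in\cH^n.
\end{equation}
In this case $T=YW$, where $W\in B(\cH^n)$ and $Y\in B(\cH^n,\cH)$ have norm at most $\sqrt\rho$, and $Y\Omega W\in\cC_\rho$ for every contraction $\Omega$ on $\cH^n$.
\end{proposition}

\begin{proof}
If \eqref{storage} holds, we insert it in \eqref{sum}. The sum telescopes and gives $\widetilde q_T(s)\ge\langle\Pi s_{g_0},s_{g_0}\rangle\ge0$.

Conversely, let $T\in\cC_\rho$. The function $p(x):=\inf\{\widetilde q_T(s):s_{g_0}=x\}$ is the square of a quotient of a Hilbertian seminorm, and $p(x)\le\rho\|x\|^2$. Hence $p(x)=\langle\Pi x,x\rangle$ with $0\le\Pi\le\rho I$. If $s^{(i)}\in\cP(\cH)$ and $s^{(i)}_{g_0}=y_i$, then \eqref{sum} gives
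$$
p(x)\le\widetilde q_T\Big(x+\sum_iS_is^{(i)}\Big)=w(x,Ty)+\sum_i\widetilde q_T(s^{(i)}).
$$
Taking infima, we obtain \eqref{storage}.

Let $W:=\Pi^{1/2}\oplus\dots\oplus\Pi^{1/2}$. The choice $x=\frac{\rho-1}\rho Ty$ in \eqref{storage} gives $\|Ty\|^2\le\rho\|Wy\|^2$. Thus $T=YW$, where $\|Y\|\le\sqrt\rho$ and $Y$ vanishes on $(\ran W)^\perp$. The inequality
$$
w(x,Yu)\ge\langle\Pi x,x\rangle-\|u\|^2
$$
holds for $u\in\ran W$, hence for $u$ in its closure, and hence for all $u\in\cH^n$. Taking $u=\Omega Wy$, we see that $Y\Omega W$ satisfies \eqref{storage}.
\end{proof}

\begin{theorem}\label{dense}
Let $\dim\cH=\infty$, let $T\in\cC_\rho$ satisfy $\omega_\rho^e(T)=1$, and let $\epsilon>0$. Then there is $B\in\cC_\rho$ such that $B-T$ is compact, $\|B-T\|<\epsilon$, and the part of $B$ contains a sequence $\{A^{(j)}\}$ with
$$
\|A^{(j)}-B\|\to0\quad\text{ and }\quad\delta_\rho(A^{(j)},B)\to\infty.
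$$
\end{theorem}

\begin{proof}
Write $T=YW$ as in Proposition \ref{factor}. Choose increasing finite dimensional subspaces with dense union in $\cH$, each of which is mapped into the next by the entries of $Y$ and $W$ and by their adjoints. Their successive differences give a decomposition $\cH=\bigoplus_{k\ge0}\cH_k$ in which all these entries are block tridiagonal. For a sequence $c=(c_k)$ in the closed unit disc, define
$$
T^c:=Y\Big(\bigoplus_kc_kI_{\cH_k^n}\Big)W\in\cC_\rho.
$$
If $h$ is supported on words of length at most $N$ and has values in $\bigoplus_{a\le k\le b}\cH_k$, then $q_{T^c}(h)$ depends only on the $c_k$ with $a-2N\le k\le b+2N$.

Choose positive numbers $r_j<1$ with $r_j\uparrow1$ and $\rho(1-r_1)<\epsilon$. By (P3), $\pi(T)$ is not equivalent to $0$. Lemma \ref{disc}, applied to $\lambda\pi(T)$, provides $r_j'\in(r_j,1)$ with $\delta_\rho(r_j\pi(T),r'_j\pi(T))>j$. Hence there is $N_j$ such that one of the forms
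$$
e^{2j}q_{r_jT}-q_{r_j'T},\qquad e^{2j}q_{r'_jT}-q_{r_jT},
$$
restricted to words of length at most $N_j$, has an operator matrix whose image under $\pi$ is not positive. The compression of this matrix to a subspace of finite codimension cannot be positive. The form is therefore negative at some $h_j$ supported on these words, with values in $\bigoplus_{a_j\le k\le b_j}\cH_k$, and $a_j$ can be taken as large as we wish. Inductively, we make the intervals $I_j:=[a_j-2N_j,b_j+2N_j]$ disjoint and contained in $[0,\infty)$.

Put $c_k:=r_j$ for $k\in I_j$, and $c_k:=1$ for $k$ outside these intervals. Let $B:=T^c$. Since $c_k\to1$, the difference $B-T$ is compact, and its norm is at most $\rho(1-r_1)$. Replacing the value of $c$ on $I_j$ by $\lambda$ gives a disc in $\cC_\rho$ which passes through $B$ at $\lambda=r_j$. Let $A^{(j)}$ be its value at $\lambda=r_j'$. Then $A^{(j)}\Hs B$ by Lemma \ref{disc}, and $\|A^{(j)}-B\|\le\rho(1-r_j)$. Finally, $q_B(h_j)=q_{r_jT}(h_j)$ and $q_{A^{(j)}}(h_j)=q_{r_j'T}(h_j)$, so $\delta_\rho(A^{(j)},B)>j$.
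\end{proof}

The next result shows that finite rank cannot be replaced by compactness in Corollary \ref{finite}.

\begin{theorem}\label{compact}
If $\dim\cH=\infty$, $n\ge2$, and $\rho\ne1$, then there is a compact operator $T_1$ such that $T:=(T_1,0,\dots,0)$ is in $\cC_\rho$ and its Harnack part is not regular.
\end{theorem}

\begin{proof}
Let $f,u_0,u_1,\dots$ be an orthonormal basis of $\cH$. Put $p_0:=\rho$, and choose $p_k\in(0,\rho)$, $k\ge1$, with $p_k\to0$. Since $\rho\neq1$, we have $1+(\rho-2)p>0$ for $p\in[0,\rho]$. Define $a_k>0$ and $\mu_k\ne0$ by
$$
a_k^2:=\frac{p_k(\rho-p_{k+1})}{1+(\rho-2)p_{k+1}},\qquad\mu_k:=\frac{(\rho-1)a_k}{\rho-p_{k+1}}.
$$
Comparing coefficients, we find that
\begin{equation}\label{square}
w(x,a_ky)=p_{k+1}|x|^2-p_k|y|^2+(\rho-p_{k+1})|x-\mu_ky|^2,\qquad x,y\in\CC.
\end{equation}
Let $T_1u_k:=a_ku_{k+1}$ and $T_1f:=0$. This operator is compact because $a_k\to0$. Fix $m\ge1$, put $\beta:=\sqrt{\rho p_m}$, and define
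$$
A(\lambda):=(T_1,\ \lambda\beta fu_m^*,\ 0,\dots,0),\qquad|\lambda|\le1.
$$
Let $\Pi u_k:=p_ku_k$ and $\Pi f:=0$. Then $A(\lambda)$ satisfies \eqref{storage}, as we see coordinate by coordinate. For $u_0$ use $w(x,0)=p_0|x|^2$, for $u_{k+1}$ use \eqref{square}, and for $f$ use the inequality $w(x,\lambda\beta y)\ge-p_m|y|^2$, which follows from \eqref{w}. Thus $A(\lambda)\in\cC_\rho$.

Put $\xi_m:=1$ and $\xi_k:=\xi_{k+1}/\mu_k$ for $0\le k<m$. Define $s\in\cP(\cH)$ by
$$
s_{g_0}:=\frac{\rho-1}\rho\beta f,\qquad s_{g_2g_1^j}:=\xi_{m-j}u_{m-j}\quad(0\le j\le m),
$$
and $s_\alpha:=0$ otherwise. Let $A:=A(1)$ and $h:=(I-\bA)s$. By \eqref{w}, \eqref{sum}, and \eqref{square},
$$
q_A(h)=-p_m+\sum_{k=0}^{m-1}\big(p_{k+1}\xi_{k+1}^2-p_k\xi_k^2\big)+\rho\xi_0^2=0.
$$
On the other hand, $h_{g_0}=-\beta f/\rho$, and $\CC f$ is a reducing subspace on which $T$ vanishes. Hence $q_T(h)\ge\rho\|h_{g_0}\|^2>0$, and $A(1)$ is not equivalent to $T=A(0)$. Since $\|A(1)-T\|=\sqrt{\rho p_m}\to0$ as $m\to\infty$, the test $(*)$ applies.
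\end{proof}

\section{Row contractions (case $\rho=1$) and $\rho$-contractions (case $n=1$)}

We now turn to the two cases excluded from Theorem \ref{compact}, and show that in both of them Theorem \ref{dense} has a converse.

\begin{theorem}\label{rho1}
For $T\in\cC_1$, the following statements are equivalent:
\begin{enumerate}
\item[(i)] $I-\sum_iT_iT_i^*$ has closed range;
\item[(ii)] the Harnack part of $T$ is Lipschitz;
\item[(iii)] the Harnack part of $T$ is regular.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $D_A:=(I-A^*A)^{1/2}\in B(\cH^n)$. By \eqref{one}, $q_A(x+Jy)=\|x+Ay\|^2+\|D_Ay\|^2$. If $q_A\le c^2q_B$, the choice $x=-By$ gives
\begin{equation}\label{Z}
\|(A-B)y\|^2+\|D_Ay\|^2\le c^2\|D_By\|^2,\qquad y\in\cH^n.
\end{equation}
Condition (i) means that the spectrum of $T^*T$ does not accumulate at $1$.

Assume (i), and let $\cN:=\ker D_T$. By \eqref{Z}, each element $B$ of the part of $T$ agrees with $T$ on $\cN$ and satisfies $\|B|_{\cN^\perp}\|<1$. Being a contraction which is isometric on $\cN$, it maps $\cN^\perp$ into $(T\cN)^\perp$. Fix such a $B$. There is $\epsilon>0$ such that $\|A|_{\cN^\perp}\|\le1-\epsilon$ for all $A$ close to $B$. If $A,A'$ are distinct elements of the part close to $B$, and $\eta:=\|A-A'\|$, then $A+\lambda\epsilon\eta^{-1}(A'-A)$ is a contraction for $|\lambda|\le1$. Lemma \ref{disc} gives $\delta_1(A,A')\le\tanh^{-1}(\eta/\epsilon)\le2\eta/\epsilon$ when $\eta\le\epsilon/2$. This proves (ii), which implies (iii).

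Suppose that (i) fails. For $t<1$ close to $1$, let $P$ be the spectral projection of $T^*T$ for $[0,t]$, and let $b:=\|TP\|<1$. The operators $A(\lambda):=T(I-P)+\lambda b^{-1}TP$, $|\lambda|\le1$, are contractions. We have $A(b)=T$, and $\|A(1)-T\|=1-b\to0$ as $t\uparrow1$. On $\ran P$, the operator $D_T$ is bounded below and $D_{A(1)}$ is not. By \eqref{Z}, $A(1)$ is not equivalent to $T$, and $(*)$ shows that (iii) fails.
\end{proof}

For $n=1$, inequality \eqref{Z} goes back to \cite{AST}. In the same case, Badea and Suciu \cite{BS} showed that the defect operator has closed range exactly when the part contains a partial isometry, and they determined such parts.

\begin{theorem}\label{n1}
Let $n=1$ and $\dim\cH=\infty$. If $T\in\cC_\rho$ and $\omega^e_\rho(T)<1$, then the Harnack part $\Delta$ of $T$ is Lipschitz. In particular, this holds for each compact $\rho$-contraction.
\end{theorem}

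\begin{proof}
Fix $B\in\Delta$. Since $\pi(B)\Hs\pi(T)\Hs0$, we have $r(\pi(B))<1$.

We first remove the spectrum on the unit circle (compare \cite{CBB}). For $X\in\cC_\rho$ and $|\mu|=1$, the operator
$$
\rho I-(\rho-1)(\bar\mu X+\mu X^*)+(\rho-2)X^*X
$$
is positive, and $X^*\in\cC_\rho$; see \cite[Section I.11]{SF}. If $Xx=\mu x$, the quadratic form of this operator vanishes at $x$. The operator then annihilates $x$, which gives $X^*x=\bar\mu x$.

Now suppose that $B^*x=\mu x$ with $|\mu|=1$. For $A\in\Delta$, Lemma \ref{row} gives $\sum_k\|(A-B)^*B^{*k}x\|^2<\infty$. Hence $A^*x=\mu x$, and then $Ax=\bar\mu x$. The closed span $\cM$ of all these eigenvectors thus reduces each $A\in\Delta$ to one and the same unitary operator. Since $r(\pi(B))<1$, the space $\cM$ is finite dimensional, and any spectral point of $B^*|_{\cM^\perp}$ on the circle would be an eigenvalue. The forms $q_A-q_{A'}$ involve only $\cM^\perp$. In proving \eqref{goal}, we may therefore assume that $r(B)<1$.

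When $r(X)<1$, the form $q_X$ is that of the Toeplitz operator with symbol
$$
K_X(z):=(I-z^{-1}X)^{-1}+(I-zX^*)^{-1}+(\rho-2)I,\qquad|z|=1.
$$
Inequalities between such forms are equivalent to pointwise inequalities between their symbols. In particular $K_B(z)\ge0$, and $\pi(B)\Hs0$ shows that $K_B(z)$ is Fredholm. Let $A,A'\in\Delta$ be close to $B$, and put $\eta:=\|A-A'\|$. The function $H:=K_A-K_{A'}$ is holomorphic on a fixed annulus around the circle, where $\|H\|\le C\eta$. On the circle, $\pm H\le cK_B$ for some $c$ which may depend on $A$ and $A'$.

Fix a real number $t_0$. The kernel of $K_B(e^{it_0})$ has finite dimension $d$, and the nonzero spectrum stays away from $0$. By the Rellich--Kato theorem \cite[II.6.2, VII.1.3, VII.3.1]{Ka}, there is an invertible holomorphic function $U(t)$ near $t_0$, unitary for real $t$, such that
$$
U(t)^{-1}K_B(e^{it})U(t)=L(t)\oplus\lambda_1(t)\oplus\dots\oplus\lambda_d(t).
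$$
Here $L(t_0)$ is invertible and the $\lambda_j$ are scalar holomorphic functions. Each $\lambda_j$ is nonnegative for real $t$, so it vanishes at $t_0$ to an even order $2m_j$, where $m_j=\infty$ is allowed. Put $m_0:=0$ and
$$
D(t):=I\oplus(t-t_0)^{m_1}\oplus\dots\oplus(t-t_0)^{m_d},
$$
with the entry $0$ when $m_j=\infty$. For real $t$ near $t_0$, we have $C^{-1}D^2\le U^{-1}K_BU\le CD^2$.

The function $\widetilde H(t):=U(t)^{-1}H(e^{it})U(t)$ therefore satisfies $\pm\widetilde H\le cCD^2$, and hence $|\langle\widetilde Hx,y\rangle|\le cC\|Dx\|\|Dy\|$, for these $t$. Its $(j,l)$ block thus vanishes at $t_0$ to order at least $m_j+m_l$. Consequently $\widetilde H=DH_1D$ with $H_1$ holomorphic, where the blocks of $H_1$ with $m_j+m_l=\infty$ are taken to be $0$. On a fixed small circle around $t_0$ we have $\|H_1\|\le C\eta$, with $C$ independent of $c$. The maximum principle gives the same bound inside this circle.

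It follows that $\pm H\le C\eta K_B$ on an arc around $e^{it_0}$ which does not depend on $A$ and $A'$. Finitely many such arcs cover the unit circle, and \eqref{goal} follows.
\end{proof}

\begin{corollary}
Let $\dim\cH=\infty$, and suppose that $n=1$ or $\rho=1$. For $T\in\cC_\rho$, the following statements are equivalent:
\begin{enumerate}
\item[(i)] $\omega_\rho^e(T)<1$;
\item[(ii)] $T$ has a norm neighborhood which meets only regular parts;
\item[(iii)] every part containing a compact perturbation of $T$ is regular.
\end{enumerate}
\end{corollary}

\begin{proof}
Condition (i) is stable under compact perturbations and, by (P3), under small ones. When $\rho=1$, it implies that $I-TT^*$ is Fredholm. Thus (i) implies (ii) and (iii), by Theorems \ref{rho1} and \ref{n1}. Both converses follow from Theorem \ref{dense}.
\end{proof}

We close with a remark on the case $\rho\ne1$. For the compact operator $T_1$ of Theorem \ref{compact}, the part of $T_1$ is regular by Theorem \ref{n1}, while the part of $(T_1,0)$ is not. Therefore no condition which is unaffected by appending zeros to a tuple can characterize regularity for all $n$. In particular, the closed range criterion of Theorem \ref{rho1} has no analogue of that kind when $\rho\neq1$.

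\end{document}
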